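# The Calderón commutator estimate on Heisenberg manifolds from an energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimperlein and Goffeng proved that a first-order operator in the Heisenberg calculus has an $L^2$-bounded commutator with every Carnot–Carathéodory Lipschitz function. Their proof rests on a $T(1)$ theorem. We give a short direct proof using Schur's test, the spectral theorem and one energy identity for the heat equation. We also prove their weak Schatten estimate by a separate elementary argument.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d+1$, and let $H\subset TM$ be a hyperplane bundle with $H+[H,H]=TM$. This forces $d\ge2$, so the homogeneous dimension $Q=d+2$ is at least $4$. Write $\delta$ for the Carnot–Carathéodory distance and $\Psi_H^m$ for the Heisenberg pseudodifferential operators of order $m$. For $0<\alpha\le1$, put
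$$\|f\|_{C^\alpha_{CC}}=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\delta(x,y)^\alpha},\qquad \mathrm{Lip}_{CC}=C^1_{CC}.$$
Let $E,E'$ be Hermitian vector bundles over $M$. The main theorem of [GG] is the following.

**Theorem 1.** *For every $D\in\Psi^1_H(M;E,E')$ there is a constant $C_D$ such that, for all $f\in\mathrm{Lip}_{CC}(M)$, the commutator $[D,f]$ extends to a bounded operator $L^2(M;E)\to L^2(M;E')$, and*
$$\|[D,f]\|\le C_D\|f\|_{\mathrm{Lip}_{CC}}.$$

From it, [GG] deduce a bound on the singular values $\mu_1\ge\mu_2\ge\cdots$ of commutators with operators of order zero.

**Theorem 2.** *For $T\in\Psi_H^0(M;E)$, $0<\alpha\le1$ and $a\in C^\alpha_{CC}(M)$,*
$$\sup_{n\ge1}\,n^{\alpha/Q}\mu_n([T,a])\le C_{T,\alpha}\|a\|_{C^\alpha_{CC}}.$$

### Previous proofs

The Euclidean form of Theorem 1 is due to Calderón [C] and Coifman–Meyer [CM]. The proof in [GG] verifies Calderón–Zygmund kernel bounds, weak boundedness and two BMO conditions. It then truncates the kernel and applies the $T(b)$ theorem of Hytönen–Martikainen [HM].

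The simplest previous route I know uses instead the $T(1)$ theorem on spaces of homogeneous type [DJS]. Chen, Gong, Li, McDonald and Zanin [CGLMZ] follow this route for derivatives of Riesz transforms on stratified groups. In both arguments the $L^2$ estimate itself comes from the quoted theorem.

On $\mathbb R^n$, Lenzmann and Schikorra [LS] prove commutator estimates by harmonic extension and integration by parts. Their method is adapted to Riesz transforms and powers of the Laplacian, and it takes trace characterizations of function spaces as input.

### What is new

The contribution is a proof of Theorem 1 that establishes the $L^2$ estimate directly. It uses no $T(1)$ theorem, BMO, Carleson embedding, maximal function, dyadic cubes, Cotlar–Stein lemma or heat kernel bounds. The resolvent identities (7) below reduce the commutator to square integrable terms and one paraproduct. A product rule, applied twice, reduces that paraproduct to an energy identity.

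Several ingredients have precedents.

- Factoring $D$ through a sub-Laplacian on both sides is a variant of a step in [GG].
- Resolvents and quadratic estimates were used for commutators in [CMM].
- Lemma 4 is a parabolic relative of Uchiyama's lemma (see [PTW]). Heat flow was applied to paraproducts in [KS].

In [GG], Theorem 2 is derived from Theorem 1 through an operator inequality and interpolation of Besov spaces. Section 4 shows that none of these is needed. I claim no novelty for the method of that section, which is an elementary case of the Janson–Wolff approach [JW]; see also [FLL, Hy].

## 2. Background

Fix smooth real vector fields $X_1,\dots,X_N$ that span $H$ at every point. Put
$$\nabla=(X_1,\dots,X_N),\qquad L=\nabla^*\nabla,\qquad\text{where }X_i^*=-X_i-\operatorname{div}X_i.$$
We use the following standard facts and no result from [GG].

**(a) The calculus** [BG, P]. Heisenberg operators act continuously on smooth functions and on distributions. Orders add under composition, and operators of order zero are bounded on $L^2$. Because $H+[H,H]=TM$, the operator $L$ has a two-sided inverse in $\Psi_H^{-2}$ modulo smoothing operators.

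**(b) Kernels** [BG, §15], [P, §3.1]. The kernel of an operator of integer order $m$ is smooth off the diagonal. In a chart, choose a frame $V_0,\dots,V_d$ with $V_1,\dots,V_d$ spanning $H$. Define $z=(z_0,z')$ and $\rho$ by
$$x-y=\sum_{j=0}^d z_jV_j(x),\qquad \rho=(z_0^2+|z'|^4)^{1/4}.$$
In the coordinates $(x,z)$, the kernel is a finite sum of homogeneous distributions plus a remainder with any prescribed number of continuous derivatives. The terms depend smoothly on $x$ and are smooth for $z\neq0$. They have degrees $-Q-m,\,-Q-m+1,\dots$ under $z\mapsto(\lambda^2z_0,\lambda z')$. A term of degree $j\ge0$ may also contain $\log\rho$ times a homogeneous polynomial in $z$ of degree $j$. Terms of degree greater than $-Q$ are locally integrable functions.

**(c) The ball–box theorem** [NSW, Be]. On compact subsets of the chart, $\rho$ and $\delta$ are comparable. Consequently $\delta$-balls of radius $r$ have volume $O(r^Q)$, and $d_{\rm Riem}\le\delta\le C d_{\rm Riem}^{1/2}$.

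**(d) The heat equation.** Take the Friedrichs extension of $L$ and put $P_t=e^{-tL}$. By hypoellipticity [Hö], $P_th$ is smooth on $(0,\infty)\times M$ for $h\in L^2$, and $(1+tL)^{-1}$ preserves $C^\infty(M)$. By the maximum principle, $P_t$ is a contraction on $L^\infty$. Hence so are
$$(1+tL)^{-1}=\int_0^\infty e^{-r}P_{rt}\,dr,\qquad (1+tL)^{-2}=\int_0^\infty re^{-r}P_{rt}\,dr.\tag{1}$$

## 3. Proof of Theorem 1

Embed $E$ and $E'$ in trivial bundles. The embeddings and projections commute with $f$, so we may assume that $D$ is scalar. Write $\|\cdot\|$ for $L^2$ norms and operator norms, and let $\langle p,q\rangle=\int_Mp\cdot q$ be the bilinear pairing. It suffices to prove
$$|\langle[D,f]u,v\rangle|\lesssim1\tag{2}$$
for real $f$ with $\|f\|_{\mathrm{Lip}_{CC}}\le1$ and real $u,v\in C^\infty(M)$ with $\|u\|,\|v\|\le1$. Implied constants never depend on $f,u,v$ or on the scale $t$ below.

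The flow lines of $X_i$ are horizontal and have bounded speed, so the difference quotients of $f$ along them are bounded. Thus the distribution $b=\nabla f$ satisfies $\|b\|_\infty\lesssim1$.

For $0<t\le1$ we use the following notation, suppressing $t$:
$$Y=\sqrt t\,\nabla,\qquad \ell=Y^*Y=tL,\qquad R=(1+\ell)^{-1},\qquad g=f/\sqrt t.$$
Note that $Yg=b$. A *word* is a finite product, possibly empty, of the operators $Y_i$ and $Y_i^*$.

### 3.1. Cutting $D$ into scales

**Lemma 3.** *There are operators $K_t$ with smooth kernels, depending only on $D$, such that*
$$D=L\Big(\int_0^1t^{3/2}K_t\,\frac{dt}t\Big)L+\text{a smoothing operator},\tag{3}$$
*and, for any fixed words $A,A'$,*
$$\|AK_tA'\|+\|[AK_tA',g]\|\lesssim1.\tag{4}$$

*Proof.* By (a), $D=LSL$ modulo smoothing operators, for some $S\in\Psi_H^{-3}$. Since $-Q<3-Q<0$, fact (b) shows that the kernel $s$ of $S$ is an integrable function, and that locally
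$$|\partial_x^\gamma\partial_z^\beta s|\lesssim\rho^{\,3-Q-2\beta_0-|\beta'|}\qquad(z\neq0).$$
The function $\rho$ satisfies the same bounds with $1$ in place of $3-Q$.

In the coordinates $(x,z)$, a field $X_i$ acting in $x$ or in $y$ is a smooth vector field. Its $\partial_{z_0}$-coefficient vanishes at $z=0$, because $X_i$ is horizontal, and so this coefficient is $O(\rho)$. Each such field therefore lowers the exponents in the bounds above by at most one.

Cover the diagonal by finitely many charts, with functions $\rho_j$ as in (b). Take subordinate cutoffs $\chi_j(x,y)$ whose sum is $1$ near the diagonal. Choose $\psi\in C_c^\infty(\frac12,1)$ with $\int\psi(r)\,dr/r=1$, and let $K_t$ have kernel
$$k_t=t^{-3/2}\,s\sum_j\chi_j\,\psi(\rho_j^2/t).$$
Then $\int_0^1t^{3/2}k_t\,dt/t$ equals $s$ near the diagonal and is smooth elsewhere. This gives (3).

On the support of the $j$-th summand, $\rho_j$ is comparable to $\sqrt t$. So any $n$ of the fields $X_i$, applied to $k_t$ in either variable, give $O(t^{-(Q+n)/2})$. The kernel of $AK_tA'$ is thus $O(t^{-Q/2})$, and it is supported where $\delta(x,y)\lesssim\sqrt t$. On that set $|g(x)-g(y)|\lesssim1$. Schur's test and the volume bound in (c) give (4). ∎

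### 3.2. The energy identity

Put $U=P_tu$.

**Lemma 4.** *If $h$ is real, $\|h\|_\infty\le1$ and $r>0$, then*
$$\Big(\int_0^1\|\nabla(U\,P_{rt}h)\|^2\,dt\Big)^{1/2}\le3\Big(1+\frac1r\Big).$$

*Proof.* Let $B=P_{rt}h$. Then $|B|\le1$ and $\partial_t(BU)=-rU\,LB-B\,LU$. Integration by parts gives
$$-\frac12\frac d{dt}\|BU\|^2=r\|U\nabla B\|^2+2(1+r)\langle U\nabla B,B\nabla U\rangle+\|B\nabla U\|^2.$$
Let $p$ and $q$ be the norms of $U\nabla B$ and $B\nabla U$ in $L^2([\varepsilon,1]\times M)$. Both are finite, and $q^2\le\int_0^\infty\|\nabla U\|^2dt\le\frac12$. Integrating the identity and using $\|BU\|\le1$, we get
$$rp^2\le\tfrac12+\sqrt2\,(1+r)\,p.$$
Hence either $p\le1$ or $rp\le2(1+r)$. In both cases $p+q\le3(1+1/r)$. Let $\varepsilon\to0$. ∎

### 3.3. The paraproduct

Call a family $w=(w_t)$ of scalar or vector functions *small* if
$$\int_0^1\|w_t\|^2\,\frac{dt}t\lesssim1.$$
Call a family of distributions *admissible* if it is a finite sum of fixed words applied to small families. We write $\equiv$ for equality modulo admissible families. Multiplication by uniformly bounded functions preserves smallness, and words preserve admissibility.

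If $\varphi(0)=0$, the spectral theorem gives
$$\int_0^1\|\varphi(\ell)u\|^2\,\frac{dt}t\le\int_0^\infty|\varphi(\lambda)|^2\,\frac{d\lambda}\lambda.$$
Since $\|Y\phi\|=\|\ell^{1/2}\phi\|$, it follows that
$$YU,\qquad \ell U,\qquad YRu,\qquad Ru-U\qquad\text{are small.}\tag{5}$$

**Lemma 5.** *If $h$ is real and $\|h\|_\infty\le1$, then $Y_i^*(h\,Ru)$ is admissible for each $i$.*

*Proof.* For any family $G$ with $\|G\|_\infty\le1$, the product rule and (5) give
$$U\,\ell G-\ell(UG)=G\,\ell U-2Y^*(G\,YU)\equiv0.$$
The identity holds in distributions because $U$ is smooth. Thus $U\,(1+\ell)G\equiv(1+\ell)(UG)$. Apply this with $G=Rh$ and then with $G=R^2h$:
$$h\,Ru\equiv hU\equiv(1+\ell)(U\,Rh)\equiv(1+\ell)^2Z,\qquad\text{where } Z=U\,R^2h.$$

By (1), Minkowski's inequality and Lemma 4,
$$\Big(\int_0^1\|YZ\|^2\,\frac{dt}t\Big)^{1/2}\le\int_0^\infty re^{-r}\cdot3\Big(1+\frac1r\Big)\,dr=6.$$
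(The second resolvent is there to make this integral converge at $r=0$.) So $YZ$ is small, and
$$h\,Ru\equiv(1+\ell)^2Z=Z+(2+\ell)Y^*(YZ)\equiv Z.$$
Finally, $Y_i^*Z=-Y_iZ-\sqrt t\,(\operatorname{div}X_i)Z$ is small, because $\|Z\|\le1$. ∎

### 3.4. Conclusion

The smoothing operator in (3) contributes $O(1)$ to (2). The main term of (3) equals
$$\nabla^*\Big(\int_0^1t^{1/2}\,YK_tY^*\,\frac{dt}t\Big)\nabla,$$
and this integral converges in operator norm by (4). Since $\nabla(fu)$ and $\nabla(fv)$ lie in $L^2$, we obtain
$$\langle[D,f]u,v\rangle=\int_0^1I_t\,\frac{dt}t+O(1),\qquad I_t=\langle K_t\ell(gu),\ell v\rangle-\langle K_t\ell u,\ell(gv)\rangle.\tag{6}$$

Put $w=YRu$ and $W=(1+\ell)Y^*$. We claim that
$$\ell u=Ww,\qquad \ell(gu)=W(gw)+e,\qquad\text{where } e=Y^*(b\,Ru)+\ell(b\cdot w).\tag{7}$$
The first identity is immediate. For the second, note that $u=Ru+Y^*w$. The product rule gives
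$$gu=g\,Ru+Y^*(gw)+b\cdot w,\qquad Y(g\,Ru)=gw+b\,Ru.$$
Applying $\ell=Y^*Y$ to the first equation and substituting the second proves (7).

By (5), $w$ is small. By Lemma 5, applied to the components of $b$, the family $e$ is admissible. Define $\tilde w$ and $\tilde e$ in the same way from $v$. Substituting (7) into (6) gives
$$I_t=\langle[W^*K_tW,g]\,w,\tilde w\rangle+\langle K_te,W\tilde w\rangle-\langle K_tWw,\tilde e\rangle.$$
Move all words onto $K_t$. Then (4) bounds $|I_t|$ by a finite sum of terms $C\|w'_t\|\,\|w''_t\|$, with $w'$ and $w''$ small. The Cauchy–Schwarz inequality gives $\int_0^1|I_t|\,dt/t\lesssim1$. This proves (2), and hence Theorem 1. ∎

The bounded extension agrees with $Df-fD$ on the horizontal Sobolev space $W_H^1$ as well. Indeed, $C^\infty$ is dense in $W_H^1$, and both operators are continuous from $W_H^1$ to distributions.

## 4. Proof of Theorem 2

As before, we may assume that $T$ is scalar and that $\|a\|_{C^\alpha_{CC}}\le1$. Let $k$ be the kernel of $T$. Off the diagonal put
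$$\kappa(x,y)=k(x,y)\,(a(y)-a(x)).$$
By (b) and (c), $|\kappa|\lesssim\delta^{\alpha-Q}$.

We first check that $[T,a]$ is the integral operator with kernel $\kappa$. If $a$ is smooth, then locally $a(y)-a(x)=\sum z_jc_j(x,z)$ with smooth $c_j$. The distributions $z_jk$ have only terms of degree greater than $-Q$, so they are locally integrable functions, and the claim follows.

A general $a$ is Hölder continuous of exponent $\alpha/2$ for the Riemannian distance, by (c). Mollifying in charts gives smooth functions $a_j\to a$ uniformly, with $|a_j(x)-a_j(y)|\lesssim\delta(x,y)^{\alpha/2}$. Then $[T,a_j]\to[T,a]$ in norm. The kernels converge to $\kappa$ and are dominated by the integrable function $C\delta^{\alpha/2-Q}$. This proves the claim.

For $0<r\le1$, write $[T,a]=N_r+F_r$ by restricting $\kappa$ to $\{\delta<r\}$ and to $\{\delta\ge r\}$. Sum over dyadic annuli using the volume bound in (c). By Schur's test for $N_r$, and since $2\alpha<Q$ for $F_r$,
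$$\|N_r\|\lesssim r^\alpha,\qquad \|F_r\|_{\rm HS}^2\lesssim\iint_{\delta\ge r}\delta^{2\alpha-2Q}\lesssim r^{2\alpha-Q}.$$
Therefore $[T,a]$ is compact, and
$$\mu_n([T,a])\le\|N_r\|+n^{-1/2}\|F_r\|_{\rm HS}\lesssim r^\alpha+n^{-1/2}r^{\alpha-Q/2}.$$
Taking $r=n^{-1/Q}$ gives $\mu_n([T,a])\lesssim n^{-\alpha/Q}$. ∎
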